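# On the inapproximability of thinness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thinness is a width parameter that equals one exactly on interval graphs. Many NP-hard problems can be solved in polynomial time on graphs of bounded thinness, provided that the input comes with a vertex order and a partition witnessing the bound. An optimal witness can be computed for trees, but is NP-hard to compute in general. For the applications, an approximate one would be enough.

We show that approximate witnesses are also hard to find. For every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex graphs of thinness at most $n^{\varepsilon}$ from those of thinness at least $n^{1-\varepsilon}$. For every large fixed $k$, it is NP-hard to distinguish thinness at most $k$ from thinness at least $2^{k/500}$. For every computable function $f$, distinguishing thinness at most $k$ from thinness greater than $f(k)$ is W[1]-hard, and takes time $n^{2^{\Omega(k)}}$ under the Exponential Time Hypothesis. The last two results hold for bipartite graphs of bounded linear MIM-width. All three follow from one simulation of monotone circuits by vertex orders.

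## 1. Introduction

An order $\prec$ and a partition of the vertices of a graph $G$ are *consistent* if, whenever $x\prec y\prec z$ and $x,y$ share a class, $xz\in E(G)$ implies $yz\in E(G)$. Such a pair is a *consistent solution*. The *thinness* $\operatorname{thin}(G)$ is the least number of classes in a consistent solution.

Mannino, Oriolo, Ricci and Chandran [13] introduced the parameter, and found a maximum weight independent set in time $n^{O(k)}$ from a consistent solution with $k$ classes. Bonomo and de Estrada [4] extended this to a large family of problems. These algorithms need the solution as part of their input, so the basic question is how to obtain one.

An optimal solution can be found efficiently for cographs [4], and for trees by the $O(n\log n)$ algorithm of Bonomo-Braberman, Brandwein, Gonzalez and Sansone [5]. The problem is fixed-parameter tractable for some modular parameters [6]. In general it is NP-hard, as proved by Shitov [17]. A recent manuscript, reported in [16], extends the hardness to every fixed $k\ge2$.

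Exact hardness does not prevent the applications, since a solution with $k^2$ classes would also give polynomial algorithms for fixed $k$. Approximations of this kind exist for other parameters. Pathwidth $k$ can be approximated by a polynomial in $k$ in polynomial time [10], and clique-width $k$ by an exponential in $k$ [15]. For thinness, the strongest previous obstacle that we know comes from Bonnet's hardness theorem for width parameters of cubic graphs [3]. Through the inequalities $\operatorname{lmimw}(G)\le\operatorname{thin}(G)\le\operatorname{pw}(G)+1$ of [4, 13], it excludes constant approximation ratios.

We prove that thinness is much harder to approximate than these parameters.

- **No fixed-parameter approximation exists** unless FPT = W[1], whatever computable number $f(k)$ of classes is allowed. Under the Exponential Time Hypothesis (ETH), finding such a solution takes time $n^{2^{\Omega(k)}}$, compared with $n^{O(k)}$ for the independent set algorithm on an optimal solution (Theorem 12).
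- **An exponential loss is unavoidable for fixed $k$** unless P = NP, even if the degree of the polynomial running time may depend arbitrarily on $k$ (Theorem 11).
- **The trivial ratio $n$ is essentially optimal:** approximation within $n^{1-\varepsilon}$ is NP-hard (Theorem 14).

On trees, thinness and linear MIM-width differ by at most one [5]. In contrast, our first two results hold for bipartite graphs of linear MIM-width at most 54. We do not settle whether some $f(k)$ classes can be found in polynomial time for each fixed $k$. Our theorems show that both $f$ and the degree of the polynomial would have to be at least exponential.

The main tool is a graph whose consistent solutions evaluate a given monotone circuit. We combine it with several earlier ideas. Minimizing satisfying assignments of monotone circuits is a known source of inapproximability [1, 14], and Umans [18] used dispersers for a related problem. Our routing of wires is close to the queue layouts of subdivisions of Dujmović and Wood [9]. The nested instances of Section 4.1 were suggested by the scheduling lower bound of Chuzhoy and Naor [8]. The use of fingerprints in Section 4.2 is due to Karthik, Laekhanukit and Manurangsi [12]. In Section 4.3, one evaluation point singles out a member of a short list, as in [2].

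## 2. Definitions and preliminary results

**Graphs.** Graphs are finite, simple and nonempty. We write $[m]=\{1,\dots,m\}$, and logarithms are binary. The restriction of a consistent solution to an induced subgraph is consistent. Adding isolated vertices does not change the thinness, since they can be placed first.

The *linear MIM-width* $\operatorname{lmimw}(G)$ is the least $k$ for which some vertex order has the following property: for each prefix, the bipartite graph of edges leaving that prefix has no induced matching with more than $k$ edges.

All our lower bounds rest on the next fact.

**Lemma 1 (Separation Lemma).** *If $y\prec y'$ belong to the same class of a consistent solution, then every vertex of $N(y)\setminus N[y']$ precedes $y'$.*

*Proof.* Otherwise such a vertex $z$ gives an inconsistent triple $y\prec y'\prec z$. ∎

**Circuits.** A *circuit* is an acyclic digraph whose nodes are *inputs*, AND gates and OR gates. One gate is the *output*, and every node has a directed path to it. Arcs are called *wires*, and each gate has at least one entering wire. A gate with only one is regarded as an AND gate. The *size* counts nodes and wires, and the *depth* is the length of a longest path. A set $U$ of inputs *satisfies* the circuit if the output is true when exactly the inputs in $U$ are true. A *formula* is a circuit that is a tree, drawn with a left-to-right order.

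A circuit of depth $d$ is *layered* if its nodes are divided into levels $0,\dots,d$, level $0$ consists of the inputs, and every wire goes from some level $\ell$ to level $\ell+1$. We then call it a wire of level $\ell$.

**Definition 2 (layout).** A *layout* of a layered circuit consists of an order on the nodes of each level, an order on the wires of each level, and a coloring of the nodes with two colors. They must satisfy the following conditions.

- **(L1)** If $e<e'$ are wires of the same level, then $\operatorname{head}(e)\le\operatorname{head}(e')$.
- **(L2)** If, moreover, their tails have the same color, then $\operatorname{tail}(e)\ge\operatorname{tail}(e')$.
- **(L3)** The tail of a wire entering an OR gate is a gate with no other leaving wire.

**Lemma 3 (Routing Lemma).** *Let $C$ be a circuit of size $s$ and depth $h$. By subdividing wires with unary gates, we can obtain in polynomial time a layered circuit with a layout, of depth $d\le 2h(\lceil\log s\rceil+1)$ and size $O(sd)$.*

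*Suppose also that $C$ is a formula, and that we are given an order $\lhd$ on its inputs and a partition of the inputs into $c$ sets, called tracks, on each of which $\lhd$ agrees with the left-to-right order. Then we can take $d=2h+2\lceil\log c\rceil$, with $\lhd$ as the order of level $0$.*

*Proof.* Consider first two orders on a set that agree on each of $c$ parts, and let $g=\lceil\log c\rceil$. Number the parts from $0$ to $c-1$. Starting from either order, sort stably by each of the $g$ bits of the part number, least significant first. Both runs end in the same order. Joining them gives a sequence of $2g+1$ orders from the first order to the second. Any two consecutive orders in it agree on both sides of some bipartition.

Now subdivide wires so that $C$ is layered with depth $h$, and order the nodes of every level. List the wires of level $\ell$ once by tails and once by heads, and take a partition into $c_\ell\le s$ parts on which the two lists agree. For a formula, use $\lhd$ on level $0$ and the left-to-right order elsewhere. We can then take $c_0=c$, and $c_\ell=1$ for $\ell>0$.

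Subdivide each wire of level $\ell$ with $2\lceil\log c_\ell\rceil+1$ gates. Order the new levels by the sequence above, and color them by its bipartitions. The remaining nodes are colored arbitrarily. Order all wires by their heads, breaking ties by their tails. The depth is $\sum_\ell(2\lceil\log c_\ell\rceil+2)$. Conditions (L1) and (L3) hold, and (L2) holds with $\le$ in place of $\ge$.

Finally, reverse the node orders of the odd levels and the wire orders of the even levels. This preserves (L1) and gives (L2). ∎

**Complexity and expanders.** Clique is W[1]-hard when parameterized by the clique size $\kappa$. Under ETH there is $\delta>0$ such that, for every large fixed $\kappa$, it cannot be solved on $N$-vertex graphs in time $O(N^{\delta\kappa})$. This follows from the reduction in [7], which turns 3-Coloring on $a$ vertices into $\kappa$-Clique on at most $\kappa3^{\lceil a/\kappa\rceil}$ vertices.

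We also use a weak form of the explicit expanders of Guruswami, Umans and Vadhan.

**Theorem 4 ([11]).** *Fix $\alpha\in(0,1]$. For all $N$ and $2\le K\le2^N$ there is a function $\Gamma:\{0,1\}^N\times[\Delta]\to[M]$, with $\Delta\le N^{O(1)}$ and $M\le\Delta^2K^{1+\alpha}$, such that $|\Gamma(X\times[\Delta])|\ge K$ for every set $X$ of $K$ strings. The function is computable in time $N^{O(1)}$. The implied constants depend only on $\alpha$.*

## 3. Simulating circuits by graphs

Throughout this section we fix:

- a layered circuit $C$ with a layout, of size $s$ and depth $d$, with $n_0$ inputs;
- a point $\pi(u)\in[n_0]^2$ for each input $u$;
- a graph $H$, and integers $r\ge1$ and $t\ge2$.

Points are compared coordinatewise. Other integer coordinates can be brought into $[n_0]$ by taking ranks. A set of inputs is an *antichain* if their points are pairwise incomparable. It is *increasing* if $\pi(u)\le\pi(u')$ for all its members $u<u'$ in the order of level $0$.

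We build a graph $G$ with the following behavior. In a solution with at most $r$ classes, a part of $G$ called the clock cannot begin in earnest until a satisfying set of inputs has been placed. Before that moment, incomparable inputs must use different classes.

### 3.1. Lock Lemma

Let $\theta=r+1$, and let $b\ge2$ be the least integer with $b^{t-1}\ge6t\theta$. The graph $G$ is made of *blocks*. A block consists of *rows*, and each row is a sequence of *cells*.

- A *port* or a *relay* has $2t$ rows of $b$ cells. Each cell is an independent set of $3\theta$ vertices. The block thus has $6tb\theta\le b^t$ vertices.
- An *input block* has $2t$ rows of $b$ cells. Each cell is a copy of $H$.
- The *clock* $Z$ has two rows of $n_0$ cells. Each cell is an independent set of $3\theta$ vertices.

There are no edges between different cells of a block. The *forward order* of a block lists its cells row by row, each cell in some fixed order. The *backward order* lists the cells in the same sequence, but reverses the order inside each cell.

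Blocks are joined by four types of *links*.

- A *lock* from $X$ to a port or relay $Y$ gives the vertices of $Y$ distinct words in $[b]^t$. For each $i\in[t]$, the vertex with word $(a_1,\dots,a_t)$ is joined to all vertices in the last $a_i$ cells of row $i$ of $X$, and in the last $b+1-a_i$ cells of row $t+i$. A lock to the clock is defined in the same way, but words need only be distinct within each cell.
- A *forward link* from a relay $X$ to a port $Y$ joins the $i$-th vertex in the forward order of $Y$ to the last $i$ vertices in the forward order of $X$.
- A *backward link* from a relay $X$ to a port $Y$ joins the $i$-th vertex in the backward order of $Y$ to the last $i$ vertices in the forward order of $X$.
- The *clock link* from $Z$ to the block of an input $u$, where $\pi(u)=(a,a')$, joins the whole input block to the last $a$ cells of the first row of $Z$ and to the last $a'$ cells of the second.

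The next observation is immediate from these definitions.

**Observation 5.** *Suppose that there is a link from $X$ to $Y$. List $X$ cell by cell, using the forward order if $X$ is a relay. If $x$ comes before $x'$ in the same row of $X$, then every vertex of $Y$ adjacent to $x$ is adjacent to $x'$.*

Given a vertex order $\prec$, we define the *firing vertex* $\tau(X)$ of a block. If $X$ is a relay, it is the $\theta$-th vertex of $X$. Otherwise it is the first vertex that completes a cell of $X$, that is, the earliest among the last vertices of its cells.

**Lemma 6 (Lock Lemma).** *Consider a consistent solution with at most $r$ classes, and assume that linked blocks have no edges between them other than those of their link.*

1. *If there is a lock from $X$ to $Y$, then $\tau(X)\prec\tau(Y)$.*
2. *If a port $Y$ has a forward link from $X$ and a backward link from $X'$, then $\tau(X)\prec\tau(Y)$ or $\tau(X')\prec\tau(Y)$.*

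*Proof.* (1) At least $\theta$ vertices of $Y$ with distinct words appear no later than $\tau(Y)$. Two of them, $y\prec y'$, share a class. Their words differ in some position $i$, so $N(y)\setminus N(y')$ contains a cell of row $i$ or of row $t+i$ of $X$. By the Separation Lemma, this whole cell precedes $y'$. Hence $\tau(X)\prec y'\preceq\tau(Y)$.

(2) Consider the cell completed by $\tau(Y)$. At least $3\theta-r\ge2\theta$ of its vertices $y'$ have a vertex $y\prec y'$ in the same cell and the same class. The vertex $y$ comes after $y'$ in either the forward or the backward order of $Y$. So one of these cases occurs for at least $\theta$ vertices $y'$. By symmetry, assume that it is the forward one.

If $y'$ has position $i$ in the forward order, then the $(i+1)$-th vertex from the end of $X$ is adjacent to $y$ and not to $y'$. It therefore precedes $y'$. Different vertices $y'$ give different vertices of $X$, so $\tau(X)\prec\tau(Y)$. ∎

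### 3.2. The construction

Each node $u$ of $C$ has a *gadget*, in which one block $O_u$ is the *output block*. The gadget of an input is a single input block $O_u$.

Let $u$ be a gate with entering wires $e_1<\dots<e_p$. Its gadget consists of a port $P_{e_i}$ and a relay $R_{e_i}$ for each $i$, and we set $O_u=R_{e_p}$. The graph $G$ consists of all the gadgets and the clock, with the following edges between blocks.

- **Gate edges.** There is a lock from $P_{e_i}$ to $R_{e_i}$ for every $i$. In an AND gate, there is a lock from $R_{e_{i-1}}$ to $P_{e_i}$ for every $i\ge2$. In an OR gate, there is a backward link from $R_{e_{i-1}}$ to $P_{e_i}$ for every $i$, where $e_0=e_p$.
- **Wire edges.** For each wire $e$ leaving a node $u$, there is a link from $O_u$ to $P_e$. It is a lock if $e$ enters an AND gate, and a forward link if $e$ enters an OR gate. In the second case $O_u$ is a relay, by (L3). Let $\operatorname{last}(u)$ be the greatest wire leaving $u$. We also join $O_u$ completely to $P_e$ for every wire $e>\operatorname{last}(u)$ of the same level.
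- **Clock edges.** There is a clock link from $Z$ to every input block. There is a lock from $O_{\mathrm{out}}$ to $Z$, where $\mathrm{out}$ is the output of $C$.

No pair of blocks is affected by two of these rules, so the Lock Lemma applies. Every edge between different blocks joins an input block or a relay to a port or the clock. In particular, $G$ is bipartite when $H=K_1$.

### 3.3. Simulation Theorem

We first read a satisfying set from a consistent solution, and then go in the opposite direction.

**Lemma 7.** *If $\operatorname{thin}(G)\le r$, then $C$ is satisfied by a set of inputs all of whose antichains have size at most $r/\operatorname{thin}(H)$.*

*Proof.* Take a consistent solution with at most $r$ classes, and let $U$ be the set of inputs $u$ with $\tau(O_u)\prec\tau(Z)$. We claim that every node $u$ with $\tau(O_u)\prec\tau(Z)$ is true under $U$. We use induction on the level. The claim is clear for inputs, so let $u$ be a gate with entering wires $e_1<\dots<e_p$.

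- *AND gate.* For each $i$, the Lock Lemma gives
$$\tau(O_{\operatorname{tail}(e_i)})\prec\tau(P_{e_i})\prec\tau(R_{e_i})\prec\dots\prec\tau(R_{e_p})=\tau(O_u).$$
Thus all the tails are true.
- *OR gate.* Choose $i$ such that $\tau(P_{e_i})$ is earliest. Since $\tau(P_{e_{i-1}})\prec\tau(R_{e_{i-1}})$, the relay $R_{e_{i-1}}$ fires after $P_{e_i}$. The second part of the Lock Lemma then gives
$$\tau(O_{\operatorname{tail}(e_i)})\prec\tau(P_{e_i})\preceq\tau(P_{e_p})\prec\tau(O_u).$$
Thus one tail is true.

The lock to the clock gives $\tau(O_{\mathrm{out}})\prec\tau(Z)$, so $U$ satisfies $C$.

Now take an antichain in $U$. For each of its members $u$, choose the cell completed by $\tau(O_u)$. This cell is a copy of $H$, so it meets at least $\operatorname{thin}(H)$ classes. Suppose that vertices $y\prec y'$ from two different chosen cells share a class. Their inputs have incomparable points, so $N(y)\setminus N(y')$ contains a cell of $Z$. This cell precedes $y'$, contradicting $y'\prec\tau(Z)$. The chosen cells therefore use disjoint sets of classes, and the bound follows. ∎

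**Lemma 8.** *If $C$ is satisfied by a union of $w$ increasing sets, then*
$$\operatorname{thin}(G)\le 24td+8t\,(w\operatorname{thin}(H)-1).$$

*Proof.* Let $U$ be that union. We *select* nodes from the top down, beginning with the output. At a selected AND gate, we select the tails of all entering wires. At a selected OR gate, we choose an entering wire whose tail is true under $U$, call it the *starting wire*, and select its tail. Every selected node is true, so the selected inputs belong to $U$. For all other gates, the starting wire is the smallest entering wire.

*The order.* There are three phases:

1. the gadgets of the selected nodes;
2. the clock;
3. the gadgets of the unselected nodes.

In phases 1 and 3, gadgets are listed by increasing level, and within a level by the node order of the layout. A gate with entering wires $e_1<\dots<e_p$ and starting wire $e_j$ is listed cyclically:
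$$P_{e_j},R_{e_j},P_{e_{j+1}},R_{e_{j+1}},\dots,P_{e_{j-1}},R_{e_{j-1}}.$$
We call $P_{e_j}$ its *starting port*. The starting port of an OR gate is listed in backward order, and every other block in forward order. Each copy of $H$ follows an optimal consistent solution for $H$.

A port $P_e$ can precede $O_{\operatorname{tail}(e)}$ only if the head of $e$ is selected and its tail is not. In that case $e$ is a non-starting wire of an OR gate. Together with (L3), this gives:

> (∗) If $e$ leaves $u$ and $P_e$ precedes $O_u$, then $e=\operatorname{last}(u)$, the link from $O_u$ to $P_e$ is a forward link, and $P_e$ is listed in forward order.

*The partition.* The blocks of the gadgets are divided into six *kinds*:

- output blocks of nodes of the first color;
- output blocks of nodes of the second color;
- the remaining relays;
- starting ports;
- ports of wires greater than the starting wire of their gate;
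- ports of wires smaller than the starting wire of their gate.

Label each vertex of a gadget with its phase, the level of its node, the kind of its block, and its row. For a vertex of an input block, also record its class in the solution for $H$. If that input is selected, record one of the $w$ increasing sets containing it, using the same choice for the whole block. The classes are the sets of equally labeled vertices and the two rows of $Z$.

Since level $d$ occurs only in phase 1, the gates use at most $12t(2d-1)$ classes. The inputs use at most $4t(w+1)\operatorname{thin}(H)$ classes, and the clock uses two. The sum is at most the stated bound.

*Consistency.* Let $x\prec y\prec z$, where $x,y$ share a class and $xz$ is an edge. Let $X,Y,W$ be their respective blocks. We must show that $yz$ is an edge.

If $X=W$, then all three vertices lie in one copy of $H$, and we are done. Assume that $X\ne W$. Blocks containing vertices of a common class have no edges between them, so $W\neq Y$. Since blocks are intervals of the order, $W$ comes after $Y$.

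- *$xz$ is a gate edge.* Gadgets are intervals, so $X,Y,W$ lie in one gadget. Suppose that $X\ne Y$. A gadget has only one starting port and one output block, so $X$ is neither of these. Then the only later block of the gadget adjacent to $X$ is the one immediately after it. This is impossible, as $Y$ lies between $X$ and $W$.

  Hence $X=Y$. If the link goes from $X$ to $W$, apply Observation 5. Otherwise it goes from a later block to an earlier one, so it is the backward link into the starting port of an OR gate. That port is listed in backward order, and thus $N(x)\cap W\subseteq N(y)\cap W$.

- *$xz$ is a wire edge with $X=O_u$ and $W=P_e$.* Then $Y=O_{u'}$, where $u'\ge u$ has the same level and color as $u$. If $u'=u$, use Observation 5 or the complete join. If $u'>u$, then by (L2) every wire leaving $u'$ is smaller than every wire leaving $u$. As $e$ either leaves $u$ or exceeds $\operatorname{last}(u)$, we get $e>\operatorname{last}(u')$. So $Y$ is complete to $W$.

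- *$xz$ is a wire edge with $X=P_e$ and $W=O_u$.* Then $Y=P_{e'}$ for a wire $e'$ of the same level. We have $e'\ge e$, by (L1) and because ports of one kind appear in increasing order within a gadget. If $e'>\operatorname{last}(u)$, then $Y$ is complete to $W$. Otherwise $e$ leaves $u$, and (∗) gives $e=e'=\operatorname{last}(u)$. The link is a forward link and $P_e$ is in forward order, so $N(x)\cap W\subseteq N(y)\cap W$.

- *$xz$ is a clock edge with $X=Z$.* Then $Y=Z$. Since $O_{\mathrm{out}}$ precedes $Z$, the block $W$ is an input block. Apply Observation 5.

- *$xz$ is a clock edge with $W=Z$.* If $X=O_{\mathrm{out}}$, then $Y=X$ and Observation 5 applies. Otherwise $X=O_u$ and $Y=O_{u'}$ for selected inputs $u\le u'$ in the same increasing set. Then $\pi(u)\le\pi(u')$, so $N(x)\cap Z\subseteq N(y)\cap Z$.

This covers all the edges. ∎

**Lemma 9.** *If $H=K_1$ and $t=2$, then $\operatorname{lmimw}(G)\le54$.*

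*Proof.* Use the order of Lemma 8 with no node selected. Thus $Z$ comes first, followed by all the gadgets level by level. In the labels, retain only the parity of the level, the kind and the row. This gives at most $2\cdot6\cdot4+2=50$ classes.

Let $G'$ be $G$ without the lock from $O_{\mathrm{out}}$ to $Z$. We claim that the solution is consistent for $G'$. The later neighbors of a vertex in a gadget of level $\ell$ lie in levels $\ell$ and $\ell+1$. So a triple $x\prec y\prec z$, with $xz$ an edge and $x,y$ in one class, has $x$ and $y$ both in $Z$ or both in the same level. The case analysis of Lemma 8 now applies. Property (∗) is vacuous, and the last case does not occur.

Take an induced matching among the edges of $G$ leaving a prefix. By consistency, no two of its edges in $G'$ have their earlier endpoints in the same class. By Observation 5, no two of its remaining edges meet the same row of $O_{\mathrm{out}}$. It therefore has at most $50+4$ edges. ∎

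We collect these results in one statement.

**Theorem 10 (Simulation Theorem).** *The graph $G$ has $O\big(tb\,(n_0|V(H)|+sr)\big)$ vertices, and can be constructed in time polynomial in $s$, $|V(H)|$, $r$ and $t$. It has the following properties.*

1. *If a union of $w$ increasing sets satisfies $C$, then $\operatorname{thin}(G)\le24td+8t(w\operatorname{thin}(H)-1)$.*
2. *If every satisfying set contains an antichain of size greater than $r/\operatorname{thin}(H)$, then $\operatorname{thin}(G)>r$.*
3. *If $H=K_1$ and $t=2$, then $G$ is bipartite and $\operatorname{lmimw}(G)\le54$.*

*Proof.* There are $n_0$ input blocks, two blocks per wire, and $6n_0\theta$ clock vertices. The rest follows from the construction and Lemmas 7, 8 and 9. ∎

## 4. Approximating the thinness of a graph

We state the results as gap problems. Consistency can be checked in polynomial time, so they also apply to algorithms that are only required to find an approximate solution when $\operatorname{thin}(G)\le k$.

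In Sections 4.1 and 4.2 we take $H=K_1$ and $t=2$. With this choice, an increasing satisfying set gives $\operatorname{thin}(G)\le48d$.

### 4.1. An exponential gap for fixed thinness

**Theorem 11.** *For every sufficiently large fixed $k$, it is NP-hard to distinguish graphs of thinness at most $k$ from graphs of thinness at least $2^{k/500}$. This holds for bipartite graphs of linear MIM-width at most 54.*

*Proof.* Take a CNF formula with variables $x_i$ and clauses $C_1,\dots,C_m$, in which no clause repeats a variable. Introduce variables $x_{j,i}$ for $j\in[m]$, ordered lexicographically. Let $\psi$ consist of three successive lists of clauses:

- the clauses $\neg x_{j,i}\vee x_{j+1,i}$ for $j<m$, in lexicographic order of $(j,i)$;
- the clauses $x_{j,i}\vee\neg x_{j+1,i}$, in the same order;
- the clauses $C_1,\dots,C_m$, where $C_j$ is written in the variables $x_{j,i}$ with its literals sorted by $i$.

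The formula $\psi$ is satisfiable exactly when the original one is.

Divide the occurrences of literals in $\psi$ into five tracks. The first two lists each give one track of first literals and one of second literals, and the third list is one track. Within every track, the variables strictly increase from left to right.

Define two orders $<_1$ and $<_2$ on the occurrences. Both compare variables first. For the same variable, $<_1$ puts positive occurrences first, while $<_2$ puts negative occurrences first. Remaining ties are broken from left to right. The orders disagree on two occurrences exactly when these are opposite literals. On each track, $<_1$ agrees with the left-to-right order.

Let $F_0$ be a single input. Let $F_L$ be obtained from $\psi$ by replacing each occurrence of a literal with its own copy of $F_{L-1}$. This is a monotone formula of depth $2L$, whose inputs are the words of $L$ occurrences. Extend $<_1$ and $<_2$ lexicographically to words, and give each input the point formed by its two ranks. Two words are incomparable exactly when, at the first position where they differ, they have opposite literals.

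Assign to each word the sequence of the tracks of its letters. This gives $5^L$ tracks, on each of which $<_1$ agrees with the left-to-right order of $F_L$. The Routing Lemma provides a layout of depth at most $4L+2\lceil L\log5\rceil\le10L$, in which level $0$ is ordered by $<_1$. Construct $G$ with $r=2^L-1$.

- *$\psi$ is satisfiable.* Fix a satisfying assignment, and take the words all of whose letters are true. By induction they satisfy $F_L$. No two of them are incomparable, so they form an increasing set. Hence $\operatorname{thin}(G)\le480L$.
- *$\psi$ is unsatisfiable.* We show by induction that every set satisfying $F_L$ contains an antichain of size $2^L$. This is clear for $L=0$. For $L>0$, call an occurrence *good* if its copy of $F_{L-1}$ is satisfied. Every clause has a good occurrence, so two good occurrences must be opposite literals. Their copies contain antichains of size $2^{L-1}$, whose union is an antichain. Hence $\operatorname{thin}(G)\ge2^L$.

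For $L=\lfloor k/480\rfloor$ the construction takes polynomial time, and $L\ge k/500$ when $k$ is large. ∎

### 4.2. Allowing any number of classes

**Theorem 12.** *The following statements hold even for bipartite graphs of linear MIM-width at most 54.*

1. *For every computable function $f$ with $f(k)\ge k$, distinguishing $\operatorname{thin}(G)\le k$ from $\operatorname{thin}(G)>f(k)$ is W[1]-hard when parameterized by $k$.*
2. *Assume ETH. For every sufficiently large $k$ and every $r\ge k$, no algorithm running in time $O\big(n^{2^{k/200}}\big)$ distinguishes $\operatorname{thin}(G)\le k$ from $\operatorname{thin}(G)>r$.*

*Proof.* Let $G_0$ be a graph on $N\ge2$ vertices, in which we seek a clique of size $\kappa$. By adding universal vertices, we may assume that $\kappa=2^p$ with $p\ge1$. Let $r\ge1$ be arbitrary, $c=\binom\kappa2$ and $g=\lceil\log N\rceil$. Choose a prime $q$ with $gr^c<q\le2gr^c$. Give the vertices $v$ of $G_0$ distinct polynomials $f_v\in\mathbb F_q[X]$ of degree less than $g$.

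A *position* is a pair $i<i'$ in $[\kappa]$, and a *label* is an ordered pair $(v,v')$ of adjacent vertices. Consider the formula
$$F=\bigwedge_{\beta\in\mathbb F_q}\ \bigvee_{a\in\mathbb F_q^{\kappa}}\ \bigwedge_{i<i'}\ \bigvee_{\substack{(v,v')\text{ a label}\\ f_v(\beta)=a_i,\ f_{v'}(\beta)=a_{i'}}}u_{\beta,a,i,i',v,v'}.$$
Delete every branch $(\beta,a)$ that contains an empty disjunction. If this removes all the branches of some $\beta$, then $G_0$ has no $\kappa$-clique. In that case we use instead a conjunction of $r+1$ inputs forming an antichain, which gives a graph of thinness greater than $r$.

Number the positions from $1$ to $c$ and the labels from $1$ to $\sigma$. An input with position $j$ and label $l$ receives the point
$$(j\sigma+l,\ j\sigma+\sigma+1-l).$$
Thus points increase with the position, and different labels at one position are incomparable.

Order the inputs by position, breaking ties from left to right. The positions serve as $c$ tracks, so the Routing Lemma gives depth $8+2\lceil\log c\rceil\le4p+6$. Construct $G$ with parameter $r$.

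- *If $v_1,\dots,v_\kappa$ is a clique*, take all inputs whose label at position $(i,i')$ is $(v_i,v_{i'})$. This set is increasing. It satisfies $F$, by choosing $a_i=f_{v_i}(\beta)$ for each $\beta$. Therefore $\operatorname{thin}(G)\le192(p+2)$.
- *If $\operatorname{thin}(G)\le r$*, some satisfying set uses at most $r$ labels at each position. For each $\beta$, choose a satisfied branch and a true input at each of its positions. This gives one of at most $r^c$ tuples of labels. Since $q>gr^c$, some tuple is obtained for at least $g$ values of $\beta$. Any two vertices that this tuple names for the same index $i$ have polynomials agreeing at those $g$ points, and so are equal. The tuple therefore describes a $\kappa$-clique.

The formula has at most $q^{\kappa+1}cN^2$ inputs, and $(\log N)^{\kappa+1}=O_\kappa(N)$. Hence $G$ has $O_{\kappa,r}(N^3)$ vertices. It is constructed in time $O_{\kappa,r}(N^{c_0})$ for an absolute constant $c_0$. The hidden constants are computable from $\kappa$ and $r$.

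For (1), take $k=192(p+2)$ and $r=f(k)$.

For (2), take $p=\lfloor k/192\rfloor-2$. The assumed algorithm would solve $\kappa$-Clique in time $O(N^{\gamma})$ with $\gamma=3\cdot2^{k/200}+c_0$. For large $k$ we have $\gamma<\delta\kappa$, contradicting ETH. ∎

### 4.3. The optimal ratio

We now use the graph $H$ to iterate the Simulation Theorem. Each iteration multiplies the number of vertices by roughly the number of inputs. We therefore need a circuit whose gap is almost as large as its number of inputs.

**Lemma 13 (Fingerprint Lemma).** *For every $\alpha\in(0,1]$ there is a polynomial $Q$ with the following property. Given a CNF formula $\varphi$ of length $N$ and an integer $2\le K\le2^N$, we can construct in time polynomial in $N$ and $K$ a circuit with at most $Q(N)K^{1+\alpha}$ inputs, size at most $Q(N)K^{12}$, and depth at most $Q(N)$, such that:*

- *if $\varphi$ is satisfiable, some set of at most $Q(N)$ inputs satisfies the circuit;*
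- *if $\varphi$ is unsatisfiable, every satisfying set has at least $K$ inputs.*

*Proof.* We may assume that $\varphi$ has variables $x_1,\dots,x_N$. Take $\Gamma$ from Theorem 4. The inputs of the circuit are the elements of $[M]$.

*Viable strings.* Write a straight-line program with bits $z_1,\dots,z_T$, where $T\le N^{O(1)}$. Each bit is either guessed or is the NAND of two earlier bits. For $j=1,\dots,N$, the program guesses $x_j$ and then computes, in binary, the numbers
$$\Gamma(x_1\cdots x_j0^{N-j},y),\qquad y\in[\Delta].$$
At the end it computes $\varphi(x)$.

For a set $U\subseteq[M]$, consider the following *tests*: each NAND is correct, each of the computed numbers belongs to $U$, and the computed value of $\varphi$ is true. Attach every test to the last position it reads. A binary string of length $i\le T$ is *viable* if it passes all tests attached to positions up to $i$.

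If $|U|<K$, there are at most $2K$ viable strings of each length. Indeed, a viable string is determined by its guesses $x_1,\dots,x_j$. If $j\ge2$, all the $\Gamma$-values of $x_1\cdots x_{j-1}0^{N-j+1}$ lie in $U$. By Theorem 4, fewer than $K$ strings have this property.

*Linear forms.* Choose a prime $q$ with $2M+8K^2T<q\le4M+16K^2T$. Let $\Lambda$ consist of the following linear forms in $z_1,\dots,z_T$ over $\mathbb F_q$:

- the fingerprints $f_\beta(z)=\sum_i\beta^iz_i$, for $\beta\in\mathbb F_q$;
- for each test, the form $\nu$ giving the binary number spelled by the bits it reads.

Shorter strings are padded with zeros, and $\lambda_i$ denotes the coefficient of $z_i$ in a form $\lambda$. Since $q$ is large enough, the value of $\nu$ determines the bits read by its test. The condition that the test passes when $\nu=a$ is thus a constant or a single input of the circuit. Denote it by $\operatorname{ok}(\nu,a)$.

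*The circuit.* For $\lambda,\mu\in\Lambda$ and $a,a'\in\mathbb F_q$, let $A_0(\lambda,a;\mu,a')$ be true exactly when $a=a'=0$. For $i\in[T]$, define
$$
\begin{aligned}
B_i(\lambda,a;\mu,a')&=A_{i-1}(\lambda,a;\mu,a')\vee A_{i-1}(\lambda,a-\lambda_i;\mu,a'-\mu_i),\\
E_i(\beta,v)&=\bigwedge_{\nu\text{ a test at }i}\ \bigvee_{a\in\mathbb F_q}\big(B_i(\nu,a;f_\beta,v)\wedge\operatorname{ok}(\nu,a)\big),\\
A_i(\lambda,a;\mu,a')&=\bigwedge_{\beta\in\mathbb F_q}\ \bigvee_{v\in\mathbb F_q}\big(B_i(\lambda,a;f_\beta,v)\wedge B_i(\mu,a';f_\beta,v)\wedge E_i(\beta,v)\big).
\end{aligned}
$$
An empty conjunction is true. The output is $A_T(f_0,0;f_0,0)$; note that $f_0$ is the zero form.

We claim that $A_i(\lambda,a;\mu,a')$ is true whenever some viable string $z$ of length $i$ has $\lambda(z)=a$ and $\mu(z)=a'$. We also claim the converse when $|U|<K$. Both statements hold for $i=0$, and we proceed by induction.

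For the first statement, the prefix of $z$ of length $i-1$ is viable. So $B_i$ is true for every pair of forms with their values at $z$. It suffices to choose $v=f_\beta(z)$ for every $\beta$.

For the converse, call a string a *candidate* if it extends a viable string of length $i-1$ by one bit. There are at most $4K$ candidates. By induction, every true gate $B_i$ has a candidate taking its two specified values. Two distinct candidates have the same fingerprint for at most $T$ values of $\beta$. Since $q>8K^2T$, some $\beta$ gives distinct fingerprints to all the candidates.

Suppose that $A_i(\lambda,a;\mu,a')$ is true, and take a value $v$ that satisfies its disjunction for this $\beta$. All the true gates $B_i(\cdot,\cdot\,;f_\beta,v)$ refer to the same candidate $z$. Consequently $\lambda(z)=a$ and $\mu(z)=a'$, and $E_i(\beta,v)$ shows that $z$ passes the tests at position $i$. So $z$ is viable, and the claim is proved.

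If $x$ satisfies $\varphi$, let $U$ consist of the at most $N\Delta$ numbers computed in the run on $x$. This run is viable, so $U$ satisfies the circuit. If $\varphi$ is unsatisfiable, no string of length $T$ is viable, so no set with fewer than $K$ inputs satisfies the circuit.

Both $q$ and $|\Lambda|$ are at most $N^{O(1)}K^2$. The size is therefore at most $N^{O(1)}K^{12}$, and the depth is $O(T)$.

Finally, propagate the constants and delete the nodes with no path to the output. The output is not constantly true, because no string of length $T$ is viable for $U=\varnothing$. If it is constantly false, then $\varphi$ is unsatisfiable and we return a conjunction of $K$ inputs. ∎

**Theorem 14.** *For every $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish $n$-vertex graphs of thinness at most $n^{\varepsilon}$ from those of thinness at least $n^{1-\varepsilon}$. In particular, unless P = NP, thinness has no polynomial-time approximation within a factor $n^{1-\eta}$, for any $\eta>0$.*

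*Proof.* We may assume that $\varepsilon$ is rational. Put $\alpha=\varepsilon/3$ and $L=\lceil12/\alpha\rceil$. Let $\varphi$ be a CNF formula of length $N$, and let $K\le2^N$ be chosen below. Apply the Fingerprint Lemma and then the Routing Lemma. Assign the points $(i,n_0+1-i)$ to the inputs, so that they all form an antichain.

Define $H_0=K_1$. For $0\le i<L$, let $H_{i+1}$ be the graph of the Simulation Theorem with $H=H_i$ and $r=K^{i+1}-1$. Choose the least $t$ for which $b=2$, so that $t=O(\log(r+1))=O(LN)$.

In the following estimates, $Q=Q(N)$ is a sufficiently large polynomial that depends on $\varepsilon$ but not on $K$.

- *$\varphi$ is satisfiable.* Some satisfying set is a union of polynomially many singletons, and singletons are increasing. Hence $\operatorname{thin}(H_{i+1})\le Q\operatorname{thin}(H_i)$, and $\operatorname{thin}(H_L)\le Q^L$.
- *$\varphi$ is unsatisfiable.* Every satisfying set is an antichain of size at least $K$. If $\operatorname{thin}(H_i)\ge K^i$, then $K>r/\operatorname{thin}(H_i)$, so $\operatorname{thin}(H_{i+1})\ge K^{i+1}$. Hence $\operatorname{thin}(H_L)\ge K^L$.

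In both cases,
$$|V(H_{i+1})|\le QK^{1+\alpha}|V(H_i)|+QK^{12}K^{i+1}.$$
By induction, $|V(H_i)|\le(2Q)^iK^{(1+\alpha)i+12}$.

Now take $K=N^A$, where the constant $A$ is large enough that $K^\alpha\ge2Q$. For large $N$ we have $K\le2^N$, and the construction takes polynomial time. Since $12\le\alpha L$,
$$|V(H_L)|\le K^{(1+3\alpha)L}=K^{(1+\varepsilon)L}.$$
Add isolated vertices until there are $n=\lfloor K^{(1+\varepsilon)L}\rfloor$ vertices. If $\varphi$ is satisfiable, the thinness is at most $K^{\alpha L}\le n^\varepsilon$. Otherwise it is at least $K^L\ge n^{1/(1+\varepsilon)}\ge n^{1-\varepsilon}$. ∎

## References

1. M. Alekhnovich, S. Buss, S. Moran, T. Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. *J. Symb. Log.* 66 (2001).
2. E. Ben-Sasson, L. Goldberg, S. Kopparty, S. Saraf. DEEP-FRI: sampling outside the box improves soundness. *ITCS* 2020.
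3. É. Bonnet. Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558.
4. F. Bonomo, D. de Estrada. On the thinness and proper thinness of a graph. *Discrete Appl. Math.* 261 (2019).
5. F. Bonomo-Braberman, E. Brandwein, C. L. Gonzalez, A. Sansone. On the thinness of trees. *Discrete Appl. Math.* (2025).
6. F. Bonomo-Braberman, E. Brandwein, I. Sau. Computing parameters that generalize interval graphs using restricted modular partitions. arXiv:2512.22975.
7. J. Chen, X. Huang, I. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.* 72 (2006).
8. J. Chuzhoy, J. Naor. New hardness results for congestion minimization and machine scheduling. *J. ACM* 53 (2006).
9. V. Dujmović, D. R. Wood. Stacks, queues and tracks: layouts of graph subdivisions. *Discrete Math. Theor. Comput. Sci.* 7 (2005).
10. C. Groenland, G. Joret, W. Nadara, B. Walczak. Approximating pathwidth for graphs of small treewidth. *ACM Trans. Algorithms* 19 (2023).
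11. V. Guruswami, C. Umans, S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *J. ACM* 56 (2009).
12. Karthik C. S., B. Laekhanukit, P. Manurangsi. On the parameterized complexity of approximating dominating set. *J. ACM* 66 (2019).
13. C. Mannino, G. Oriolo, F. Ricci, S. Chandran. The stable set problem and the thinness of a graph. *Oper. Res. Lett.* 35 (2007).
14. D. Marx. Completely inapproximable monotone and antimonotone parameterized problems. *J. Comput. Syst. Sci.* 79 (2013).
15. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96 (2006).
16. B. Rivero, E. Brandwein, F. Bonomo-Braberman. Proper thinness at most 2: threshold and trivially perfect graphs. arXiv:2611.23576.
17. Y. Shitov. Graph thinness: a lower bound and complexity. *Pacific J. Math.* 339 (2025), 333–343.
18. C. Umans. Hardness of approximating $\Sigma_2^p$ minimization problems. *FOCS* 1999.
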